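# Iterated Reciprocal Transformations of the Constant Astigmatism Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the iteration problem for the reciprocal transformations of the equation $z_{yy}+(1/z)_{xx}+2=0$ found by Hlaváč and Marvan. Together with the duality, they generate a faithful action of $\mathrm{PGL}_2(\mathbb R((s)))$. For an arbitrary seed, we express the result of $n$ transformations by ratios of determinants with positive denominators. Apart from at most two values of the first parameter, the result depends on exactly $n+3-\delta$ essential parameters, where $\delta\in\{0,1,2\}$ counts the translation symmetries of the associated sine-Gordon solution. The first $n$ steps require exactly $3n-1$ quadratures for a generic seed, whereas for a Lipschitz seed three quadratures suffice for all steps.

*Mathematics Subject Classification:* 53A05; 35A30; 35C05; 37K35

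## 1 Introduction

The *constant astigmatism equation*
$$z_{yy}+\Big(\frac1z\Big)_{xx}+2=0 \tag{1}$$
governs Euclidean surfaces whose principal radii of curvature differ by a nonzero constant [1]. We assume $z>0$, as the geometry requires.

Hlaváč and Marvan [10] found two three-parameter groups of *reciprocal transformations* $\mathcal X_A$, $\mathcal Y_A$ of (1). Each replaces a surface by another involute of one of its pseudospherical evolutes. On the evolutes, alternating them amounts to repeating Bianchi's transformation, which Lie and Darboux knew to be possible by quadratures [6, Livre VII]. Using [15], it was concluded in [10] that the number of parameters grows without bound.

In the sequel [12], the same authors constructed an infinite system of potentials closed under the two basic transformations and gave the rule for one step. They also proved that these potentials are independent as coordinates on a covering of (1). Hlaváč [8, 9] iterated a superposition principle for (1). That method needs Bäcklund transforms of the seed with distinct Bäcklund parameters; the confluent case, which is the relevant one here, appears in [8] through limits of multisoliton examples. For confluent multisolitons of the sine-Gordon equation see [5].

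In this paper we treat any number of steps from an arbitrary seed. Call the solutions obtained in $n$ alternating steps the *$n$th generation*. Our results are the following.

* The transformations generate a loop group, in which all relations are known (Proposition 2).
* Up to point symmetries, every member of the $n$th generation has the form
$$x_n=\frac{\sigma_n}{\tau_n},\qquad y_n=\frac{\sigma_{n+1}}{\tau_{n-1}},\qquad z_n=\Big(\frac{\tau_n}{\tau_{n-1}}\Big)^2,$$
where $\sigma_j$ and $\tau_j>0$ are explicit determinants in the potentials of the seed (Proposition 4).
* Of the $4n$ constants entering the $n$ steps, exactly $n+3-\delta$ are essential. This holds for every seed once at most two values of the first parameter are excluded (Proposition 7). If $\delta<2$, the remaining members of all generations are pairwise distinct as parametric solutions (Proposition 8).
* The first $n$ generations can be computed with $3n-1$ quadratures. This number is optimal for all $n$ exactly when four specified potentials of the seed are linearly independent modulo known functions. For seeds of finite type, a fixed number of quadratures gives all generations (Proposition 10).

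We use the fact that (1) is the flat $\mathrm{SL}_2(\mathbb R)/\mathrm{SO}(2)$ sigma model written in other independent variables. The groups $\mathcal X_A$, $\mathcal Y_A$ then correspond to the two groups that generate the Geroch group of relativity [2, 7]. For the sigma model, the resulting Lie algebra was identified in [14], following [17]. Proposition 2 is the corresponding group statement for (1), proved by the standard technique of dressing (see, e.g., [4]). We also borrow polynomial Killing fields [3] and the Galois-theoretic approach to the independence of integrals [13]. The main new statements are Propositions 4, 7 and 10.

The paper is organized as follows. Section 2 collects the potentials into a matrix power series. Section 3 identifies the group, and Section 4 derives the determinant formulas. Parameters are counted in Section 5 and quadratures in Section 6. Section 7 contains examples.

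## 2 Potentials and frames

Equation (1) admits translations in $x$ and $y$, the scalings $(x,y,z)\mapsto(x/c,cy,c^2z)$, and the duality $\mathcal J(x,y,z)=(y,x,1/z)$. As in [10], we introduce potentials by
$$\begin{aligned}
d\chi&=(z_y+y)\,dx+\Big(\frac{z_x}{z^2}-x\Big)dy,\\
d\eta&=xz_y\,dx+\Big(\frac{xz_x}{z^2}+\frac1z-x^2\Big)dy,\\
d\xi&=(z-yz_y-y^2)\,dx-\frac{yz_x}{z^2}\,dy,\\
d\theta&=\Big(xyz_y-xz+\frac{xy^2}2\Big)dx+\Big(\frac{xyz_x}{z^2}+\frac yz-\frac{x^2y}2\Big)dy
\end{aligned} \tag{2}$$
and
$$d\alpha=\frac{\sqrt{(z_x+zz_y)^2+4z^3}}{4z}\Big(dx+\frac{dy}z\Big),\qquad
d\beta=\frac{\sqrt{(z_x-zz_y)^2+4z^3}}{4z}\Big(dx-\frac{dy}z\Big).$$

For a real matrix $A=(a_{ij})$ with $\det A=\pm1$, the transformation $\mathcal X_A$ is
$$\begin{gathered}
x'=\frac{(a_{11}+a_{12}x)(a_{21}+a_{22}x)z+a_{12}a_{22}}{(a_{11}+a_{12}x)^2z+a_{12}^2},\qquad
z'=\frac{\big((a_{11}+a_{12}x)^2z+a_{12}^2\big)^2}{z},\\
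y'=-\det A\,\big(a_{12}^2\eta+a_{11}a_{12}\chi-a_{11}y(a_{11}+a_{12}x)\big)+\mathrm{const},
\end{gathered} \tag{3}$$
and $\mathcal Y_A=\mathcal J\circ\mathcal X_A\circ\mathcal J$. We have fixed the sign of $y'$; see Remark 1.

Since $d\alpha\wedge d\beta\ne0$, we may use $\alpha,\beta$ as independent variables. Let $\Sigma$ be a connected, simply connected surface on which $\alpha,\beta$ are everywhere local coordinates. A *parametric solution* is a smooth triple $(x,y,z)$ on $\Sigma$, with $z>0$, such that
$$\begin{gathered}
y_\alpha=zx_\alpha,\qquad y_\beta=-zx_\beta,\qquad(\ln z)_{\alpha\beta}=2zx_\alpha x_\beta,\\
zx_\alpha^2+\frac{z_\alpha^2}{4z^2}=zx_\beta^2+\frac{z_\beta^2}{4z^2}=1 .
\end{gathered} \tag{4}$$
With $*d\alpha=d\alpha$ and $*d\beta=-d\beta$, the first line reads
$$dy=z\,{*dx},\qquad d{*d}\ln z=2\,dx\wedge dy. \tag{5}$$

Call a point *regular* if $dx\wedge dy\neq0$ there. At such points $*d\ln z=z_y\,dx+z^{-2}z_x\,dy$. Hence the second equation in (5) is (1), and the second line of (4) reproduces $d\alpha$, $d\beta$ up to sign. Thus solutions of (1) are locally the same thing as regular parametric solutions.

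Suppose that an open set contains no regular point. On a smaller open set we then have, say, $x_\alpha=0$. It follows that $z_\alpha=\pm2z$ and $0=y_{\alpha\beta}=-z_\alpha x_\beta$. Therefore $x,y$ are constant and $z=\mathrm{const}\cdot e^{\pm2\alpha\pm2\beta}$ there. We call such a parametric solution a *vacuum*.

Let $\mathbb O=\mathbb R[[s]]$, let $E_{ij}$ be the matrix units, and put
$$H=E_{11}-E_{22},\qquad E=E_{21}-E_{12},\qquad S=E_{12}+E_{21},\qquad\lambda=\frac{1+s}{1-s}.$$
Let $B$ be the group of matrices in $\mathrm{SL}_2(\mathbb O)$ whose value at $s=0$ is lower triangular with positive diagonal. Every $\Phi\in B$ can be written uniquely as
$$\Phi=\Phi_0W,\qquad
\Phi_0=\begin{pmatrix}z^{-1/4}&0\\xz^{1/4}&z^{1/4}\end{pmatrix},\qquad
W=1+sW_1+s^2W_2+\cdots .$$
Put $y=(W_1)_{12}$ and $\pi(\Phi)=(x,y,z)$. The fibres of $\pi$ are the cosets of the normal subgroup
$$N=\{b\in B:\ b(0)=1,\ b_{12}\in s^2\mathbb O\}.$$
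If $\pi(b)=(x_0,y_0,c^2)$ with $c>0$, then $\pi(\Phi b)=(x/c+x_0,\,cy+y_0,\,c^2z)$. So $B/N$ is the connected group of translations and scalings.

A *frame* is a coefficientwise smooth map $\Phi\colon\Sigma\to B$ such that
$$\Omega:=d\Phi\,\Phi^{-1}=Q+\lambda P_1\,d\alpha+\lambda^{-1}P_2\,d\beta . \tag{6}$$
Here $Q$ is an antisymmetric matrix of 1-forms, the $P_j$ are symmetric and traceless with $\operatorname{tr}P_j^2=\frac12$, and none of them depends on $s$.

**Proposition 1.** *The map $\pi$ takes frames onto parametric solutions. Two frames have the same image if and only if they differ by a constant right factor from $N$.*

*Proof.* Let $\Phi$ be a frame. Setting $s=0$ shows that $P=P_1d\alpha+P_2d\beta$ and $Q$ are the symmetric and antisymmetric parts of $d\Phi_0\,\Phi_0^{-1}$. With $p=-dz/(4z)$, $\omega_1=\sqrt z\,dx$ and $\omega_2=*\omega_1$, we get
$$\Omega=\frac1{1-s^2}\begin{pmatrix}(1+s^2)p+2s\,{*p}&s\omega_2+s^2\omega_1\\ \omega_1+s\omega_2&-(1+s^2)p-2s\,{*p}\end{pmatrix}. \tag{7}$$
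Equation (6) becomes
$$dW=\frac{s\,\Gamma+s^2\,{*\Gamma}}{1-s^2}\,W,\qquad\Gamma=2\Phi_0^{-1}(*P)\Phi_0, \tag{8}$$
where
$$\Gamma_{12}=z\,{*dx},\qquad
\Gamma_{11}=-\Gamma_{22}=xz\,{*dx}-\tfrac12{*d}\ln z,\qquad
\Gamma_{21}=(1-x^2z)\,{*dx}+x\,{*d}\ln z .$$
In particular $dW_1=\Gamma$. The relations $dy=\Gamma_{12}$ and $d\Gamma_{11}=0$ are (5), and $\operatorname{tr}P_j^2=\frac12$ is the second line of (4).

Conversely, given a parametric solution, define $\Omega$ by (7). By (5) and the identity $dx\wedge*dz=dz\wedge*dx$, the form $\Gamma$ is closed. Hence the curvature $d\Omega-\Omega\wedge\Omega$ is $O(s^2)$. It also has the form $\lambda A_1+A_0+\lambda^{-1}A_{-1}$, with $A_{\pm1}$ symmetric and $A_0$ antisymmetric, so it vanishes.

Thus (8) can be integrated order by order. The initial value at one point is restricted only by $\det W=1$ and $(W_1)_{12}=y$, which leaves a right factor from $N$ free. ∎

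Up to conjugation by $H$ and the substitution $\lambda\mapsto-1/\lambda$, the form (7) is the zero curvature representation of [1], as written in [12]. Comparison with (2) gives
$$W_1=\begin{pmatrix}\frac12(xy-\chi)&y\\ \eta&\frac12(\chi-xy)\end{pmatrix}. \tag{9}$$

## 3 The group of reciprocal transformations

Let $G$ be the group of $2\times2$ matrices over $\mathbb R((s))$ with determinant in $\pm s^{\mathbb Z}$. Every unit of $\mathbb O$ is a square up to sign, so $G/\{\pm s^{\mathbb Z}\}=\mathrm{PGL}_2(\mathbb R((s)))$. Put
$$w=\begin{pmatrix}0&s\\1&0\end{pmatrix},\qquad D=wS=\begin{pmatrix}s&0\\0&1\end{pmatrix},\qquad G_0=G\cap\mathrm{GL}_2(\mathbb O),\qquad G_1=w^{-1}G_0w .$$
Let $K\subset G$ be the group of Laurent polynomial matrices $k$ with $k(1/s)^{\top}k(s)=1$. It contains $\mathrm O(2)$, $w$ and the scalars $\pm s^j$.

If $k\in K\cap G_0$, then both $k(s)$ and $k(1/s)^\top$ are power series, so $k$ is constant. Therefore $K\cap G_0=\mathrm O(2)$ and $K\cap B=\{1\}$.

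**Proposition 2.** *For every frame $\Phi$ and every $g\in G$ there is a unique factorization*
$$\Phi g=k\Phi',\qquad k\colon\Sigma\to K,\quad\Phi'\colon\Sigma\to B . \tag{10}$$
*The factor $\Phi\cdot g:=\Phi'$ is a frame on the whole of $\Sigma$. This defines a faithful right action of $\mathrm{PGL}_2(\mathbb R((s)))$, in which $w$ induces $\mathcal J$, while $G_0$ and $G_1$ induce precisely the transformations $\mathcal X_A$ and $\mathcal Y_A$. These elements generate the whole group.*

*Proof.* Uniqueness follows from $K\cap B=\{1\}$. By the Smith normal form, $G$ is generated by $G_0$ and $w$. It therefore suffices to construct (10) for these elements.

For $g=w$ take $k=w$. Then
$$\Phi'=\begin{pmatrix}\Phi_{22}&s\Phi_{21}\\ \Phi_{12}/s&\Phi_{11}\end{pmatrix},\qquad\pi(\Phi')=(y,x,1/z).$$
The same conjugation changes (7) by $p\mapsto-p$, $\omega_1\leftrightarrow\omega_2$. Hence $\Phi'$ is a frame. The case $w^{-1}=s^{-1}w$ is the same.

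For $g=C\in G_0$, Gram–Schmidt orthogonalization gives $\Phi_0C(0)=k\Phi_0'$ with a smooth $k\colon\Sigma\to\mathrm O(2)$. A gauge transformation by such a $k$ preserves the form (6), so $\Phi'=k^{-1}\Phi C$ is a frame. Moreover,
$$\Phi_0'^{\top}\Phi_0'=C(0)^\top\Phi_0^\top\Phi_0\,C(0),\qquad W'=C(0)^{-1}WC .$$
Write
$$C(0)=\begin{pmatrix}a_{22}&a_{12}\\a_{21}&a_{11}\end{pmatrix}.$$
The first identity gives $x'$ and $z'$ in (3). The second, together with (9), gives $y'$. The constant in $y'$ is determined by the coefficient of $s$ in $C$ and can take any value.

Uniqueness in (10) shows that we have a right action, on which scalars act trivially. Every nontrivial normal subgroup of $\mathrm{PGL}_2$ over an infinite field contains $\mathrm{PSL}_2$. Since $1+E_{21}$ acts as a nontrivial translation, the action is faithful. ∎

By [18, Chapter II, §1.4], the images of $G_0$ and $G_1$ generate a subgroup of index two, which is their free product amalgamated over their intersection. Hence, on frames, every relation between the $\mathcal X_A$ and the $\mathcal Y_A$ follows from the relations within the two families. The intersection
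$$I=G_0\cap G_1=\{\operatorname{diag}(\pm1,\pm1)\}\,B$$
corresponds to $a_{12}=0$ and induces translations and scalings.

**Remark 1.** In [10] both signs of $y'$ are allowed. The reversal $y\mapsto-y$ acts on frames by $s\mapsto-s$, $\alpha\leftrightarrow\beta$, and normalizes $G_0$ and $G_1$. Other choices of signs therefore change the result of a composition by at most one final reversal.

Apply $\mathcal X_{A_1},\mathcal Y_{A_2},\mathcal X_{A_3},\dots$ in this order, $n$ transformations in all, with arbitrary integration constants. We assume $a_{12}\neq0$ in $A_2,\dots,A_n$, since otherwise the composition can be shortened. For uniformity, we apply $\mathcal J$ at the end when $n$ is even. The results form the *$n$th generation* of the seed. The line $\mathbb R\,(a_{12},a_{11})^\top$ taken from $A_1$ is called the *direction* of the member. Compositions beginning with $\mathcal Y$ are included by taking the first step to be trivial.

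**Proposition 3.** *The $n$th generation of $\pi(\Phi)$ consists of the parametric solutions $\pi(\Phi\cdot g)$ with*
$$g=CD^{n-1}b,\qquad C\in G_0,\quad b\in I. \tag{11}$$
*The direction is spanned by $C(0)e_2$. One may take $C=C_*\big(1+c(s)E_{12}\big)$, where $C_*\in\{1,S\}$ and $c$ is a polynomial of degree less than $n$.*

*Proof.* Modulo scalars, the composition is $C_1wC_2\cdots wC_n$, with $C_1\in G_0$ and $C_2,\dots,C_n\in G_0\setminus I=ISI$. Since $w$ normalizes $I$, these products form the set $G_0(IDI)^{n-1}$.

Any $h\in I$ factors in $I$ as $h_+h_-$, with $h_+$ upper triangular and $h_-$ lower unitriangular. For $m\ge0$,
$$D^mhD=(D^mh_+D^{-m})\,D^{m+1}\,(D^{-1}h_-D)\in ID^{m+1}I .$$
Induction gives (11) with $C\in C_1I$, which also identifies the direction.

Finally, $C$ or $SC$ is the product of a matrix $1+cE_{12}$, $c\in\mathbb O$, and a lower triangular matrix. Conjugation by $D^{n-1}$ moves the lower triangular factor, and the terms of $c$ of degree at least $n$, into $b$. ∎

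The $n$th generation is thus parameterized by the $n$ coefficients of $c$ and the three parameters of a point symmetry.

## 4 Determinant formulas

Fix $C\in G_0$ and denote the first and second columns of $\Phi C$ by
$$u=\sum_{j\ge0}u_js^j,\qquad v=\sum_{j\ge0}v_js^j .$$
Using the scalar product of $\mathbb R^2$, put
$$M_{ij}=\sum_{l=0}^{\min(i,j)}v_{i-l}\cdot v_{j-l}.$$
Define $\tau_0=1$ and
$$\tau_n=\det(M_{ij})_{i,j=0}^{n-1},\qquad
\sigma_n=\begin{vmatrix}M_{00}&\cdots&M_{0,n-1}\\ \vdots&&\vdots\\ M_{n-2,0}&\cdots&M_{n-2,n-1}\\ u_0\cdot v_0&\cdots&u_0\cdot v_{n-1}\end{vmatrix}.$$

**Proposition 4.** *For every frame and every $n\ge1$, the function $\tau_n$ is positive on $\Sigma$, and $\pi(\Phi\cdot CD^{n-1})$ equals*
$$x_n=\frac{\sigma_n}{\tau_n},\qquad y_n=\frac{\sigma_{n+1}}{\tau_{n-1}},\qquad z_n=\Big(\frac{\tau_n}{\tau_{n-1}}\Big)^2 . \tag{12}$$
*Up to translations and scalings, these are all members of the $n$th generation.*

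*Proof.* The argument is pointwise. Put $\varepsilon_{2j}=s^je_1$ and $\varepsilon_{2j+1}=s^je_2$. Let $L_m$ be the space of series $\sum_{i\ge m}t_i\varepsilon_i$ with $t_i\in\mathbb R$. Thus $L_0=\mathbb O^2$, $L_{m+2}=sL_m$, and $I$ preserves every $L_m$.

For two vector series, at least one of which is a Laurent polynomial, put $\langle f,g\rangle=\sum_jf_j\cdot g_j$. This is the constant term of $f(1/s)^\top g(s)$, so it is preserved by $K$. Let $[f]$ denote $f$ with all positive powers of $s$ removed. Then
$$\big\langle[s^{-i}v],[s^{-j}v]\big\rangle=M_{ij},\qquad\big\langle[u],[s^{-j}v]\big\rangle=u_0\cdot v_j .$$
Since $v_0\ne0$, the vectors $[v],\dots,[s^{1-m}v]$ are linearly independent. Their Gram determinant $\tau_m$ is therefore positive. Denote their span by $U_m$.

After absorbing a scalar into $k$, the factorization (10) reads $(u,\,s^{1-n}v)=k\Phi'$. The columns $u,v$ form a basis of $\mathbb O^2$. Consequently
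$$kL_2=\mathbb O\,su+\mathbb O\,s^{2-n}v\supset s\mathbb O^2,\qquad[kL_2]=U_{n-1},\qquad[kL_1]=U_n .$$

The vectors $f_i=k\varepsilon_i$ are orthonormal, and $f_i$ is orthogonal to $kL_{i+1}$. For $i\le1$, the vector $f_i$ is thus orthogonal to $s\mathbb O^2$, which means $[f_i]=f_i$. It follows that $f_0,f_1\perp U_{n-1}$ and $f_{-1},f_0\perp U_n$.

Let $\pi(\Phi')=(x_n,y_n,r^4)$ with $r>0$. By the definition of $\pi$,
$$\begin{aligned}
\Phi'\varepsilon_0&\equiv r^{-1}\varepsilon_0+x_nr\varepsilon_1,\qquad\Phi'\varepsilon_1\equiv r\varepsilon_1&&\pmod{L_2},\\
\Phi'\varepsilon_{-1}&\equiv r\varepsilon_{-1}+y_nr^{-1}\varepsilon_0&&\pmod{L_1}.
\end{aligned}$$
Applying $k$ and truncating, we obtain
$$\begin{aligned}
[u]&\equiv r^{-1}f_0+x_nrf_1,&[s^{1-n}v]&\equiv rf_1&&\pmod{U_{n-1}},\\
[u]&\equiv r^{-1}f_0,&[s^{-n}v]&\equiv rf_{-1}+y_nr^{-1}f_0&&\pmod{U_n}.
\end{aligned}$$
The right-hand sides are the components orthogonal to $U_{n-1}$ and $U_n$, respectively.

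By the Schur complement formula, the scalar product of the components of two vectors orthogonal to $U_m$ equals the bordered Gram determinant divided by $\tau_m$. Hence
$$r^2=\frac{\tau_n}{\tau_{n-1}},\qquad x_nr^2=\frac{\sigma_n}{\tau_{n-1}},\qquad\frac{y_n}{r^2}=\frac{\sigma_{n+1}}{\tau_n},$$
which is (12). The last assertion follows from Proposition 3. ∎

**Remark 2.** The squared length of the component of $[s^{-n}v]$ is $\tau_{n+1}/\tau_n=r^2+y_n^2/r^2$. This gives the recursion
$$\tau_{n+1}\tau_{n-1}=\tau_n^2+\sigma_{n+1}^2 .$$

## 5 The generating power

Write $P_j=\frac12e^{\psi_jE}H$ and $\phi=\psi_1-\psi_2$, so that $2\operatorname{tr}P_1P_2=\cos\phi$. Since $dP_j=d\psi_j\,EP_j$ and $[E,P_j]=2EP_j$, the flatness of (6) means
$$Q=\tfrac12(\psi_{2,\alpha}\,d\alpha+\psi_{1,\beta}\,d\beta)E,\qquad\phi_{\alpha\beta}=\sin\phi . \tag{13}$$
The evolute preserved by $\mathcal X_A$ has the metric $z\,dx^2+dz^2/(4z^2)$, see [10, Section 3]. This equals $d\alpha^2+2\cos\phi\,d\alpha\,d\beta+d\beta^2$, so $\phi$ is the sine-Gordon solution of that evolute.

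Let $\mathcal V$ be the space of vector fields $V=a\partial_\alpha+b\partial_\beta$ with constant $a,b$ and $V\phi=0$. Put
$$\delta=\dim\mathcal V .$$
Thus $\delta=2$ if $\phi$ is constant, $\delta=1$ if $\phi$ is a nonconstant travelling wave, and $\delta=0$ otherwise.

Let $\Lambda$ be a constant traceless matrix over $\mathbb R((s))$ or $\mathbb C((s))$. Then $Z=\Phi\Lambda\Phi^{-1}$ satisfies
$$dZ=[\Omega,Z]. \tag{14}$$
We call $\Lambda$ a *Killing element* if, for some $m$, the product $s^m(1-s^2)^mZ$ is a polynomial in $s$ with smooth coefficients. The seed is of *finite type* if it has a nonzero Killing element.

**Proposition 5.** *A nonzero Killing element $\Lambda$ has $\operatorname{tr}\Lambda^2\neq0$, and every Killing element is a multiple of $\Lambda$ by a scalar series.*

*Proof.* For a Killing element, (14) is an identity of rational functions of $s$. Expand $Z=(1-s)^jZ_*+\cdots$ at $s=1$, with $Z_*\not\equiv0$. Since $\lambda$ has a pole there, the $d\alpha$-component of (14) gives $[P_1,Z_*]=0$. Thus $Z_*=fP_1$ for some function $f$.

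The rational function $\operatorname{tr}Z^2=\operatorname{tr}\Lambda^2$ does not depend on the point of $\Sigma$, and its coefficient at $(1-s)^{2j}$ is $f^2/2$. Hence $f$ is a nonzero constant. For any two nonzero Killing elements, $\operatorname{tr}\Lambda\tilde\Lambda$ then has the leading coefficient $f\tilde f/2\neq0$.

Now $(\operatorname{tr}\Lambda^2)\tilde\Lambda-(\operatorname{tr}\Lambda\tilde\Lambda)\Lambda$ is a Killing element whose product with $\Lambda$ has zero trace. It must therefore vanish. ∎

For a seed of finite type, take a real Killing element $\Lambda\neq0$ and let $\Lambda_0$ be its coefficient at the lowest power of $s$. By Proposition 5, the nonzero traceless matrix $\Lambda_0$ is unique up to a factor. Its real eigenlines, of which there are at most two, are called *exceptional directions*. A seed that is not of finite type has no exceptional directions.

**Proposition 6.** *A constant vector field $V$ belongs to $\mathcal V$ if and only if $Z=\Omega(V)+\mu E$ satisfies (14) for some function $\mu$ independent of $s$. In that case $2\mu=-V\psi_1$. In particular, seeds with $\delta\ge1$ are of finite type.*

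*Proof.* By flatness and Cartan's formula,
$$dZ-[\Omega,Z]=\mathcal L_V\Omega+d\mu\,E+\mu[E,\Omega].$$
The coefficients of $\lambda^{\pm1}$ vanish exactly when $V\psi_1=V\psi_2=-2\mu$. The remaining term $\mathcal L_VQ+d\mu\,E$ then vanishes by (13). ∎

Consider a member of the $n$th generation that is regular on $\Sigma$. Nearby members are locally graphs $z'(x',y';t_1,\dots,t_{n+3})$, where the $t_i$ are the parameters from Proposition 3. The *number of essential parameters* at this member is the dimension of the real span of the functions $\partial z'/\partial t_i$, taken at fixed $x',y'$. Variations that only reparameterize the solution are thus not counted.

**Proposition 7.** *For every seed and every $n\ge1$, the number of essential parameters of the $n$th generation equals*
$$n+3-\delta$$
*at each regular member whose direction is not exceptional.*

*Proof.* Point symmetries do not affect the number, so let $g=CD^{n-1}$. Denote a derivative with respect to the parameters, at a fixed point of $\Sigma$, by a dot. Then $\zeta=g^{-1}\dot g$ runs through the $(n+3)$-dimensional space
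$$\mathfrak m=\operatorname{span}\{H,\ E_{21},\ s^jE_{12}:\ 1-n\le j\le1\}.$$
The Lie algebra $\mathfrak n$ of $N$ consists of the traceless matrices over $s\mathbb O$ with $12$-entry in $s^2\mathbb O$. Hence $\mathfrak m\oplus\mathfrak n$ consists of the traceless matrices with $12$-entry in $s^{1-n}\mathbb O$ and all other entries in $\mathbb O$.

Call a Laurent polynomial matrix $\kappa$ *skew* if $\kappa(1/s)^\top=-\kappa(s)$. Logarithmic derivatives of $K$-valued maps are skew, and conjugation by $K$ preserves skewness. A skew matrix without negative powers of $s$ equals $\mu E$, with $\mu$ independent of $s$.

By the construction in Proposition 2, the factor $k$ has bounded degree and depends smoothly on the parameters. Differentiating (10) gives
$$\Phi'\zeta\Phi'^{-1}=k^{-1}\dot k+\dot\Phi'\Phi'^{-1}. \tag{15}$$
We shall also use $\Omega=dk\,k^{-1}+k\Omega'k^{-1}$.

Call $\zeta$ *idle* if the corresponding derivative of $z'$ at fixed $x',y'$ vanishes. By regularity, this means that
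$$(\dot x',\dot y',\dot z')=(Vx',Vy',Vz')$$
for a unique vector field $V=a\partial_\alpha+b\partial_\beta$. It suffices to show that $\zeta\mapsto V$ is an isomorphism from the space of idle elements onto $\mathcal V$.

*The field $V$ lies in $\mathcal V$.* Linearizing the first two equations of (4) gives $x'_\beta b_\alpha=x'_\alpha a_\beta=0$, so $b_\alpha=a_\beta=0$. The second line of (4) then gives $a_\alpha=b_\beta=0$. Thus $V$ is constant, and $\dot\Omega'=\mathcal L_V\Omega'$.

It follows that $\dot\Phi'-V\Phi'$ solves the same linear system as $\Phi'$. Hence it equals $\Phi'\nu$ with $\nu$ constant. It is annihilated by $d\pi$, so $\nu\in\mathfrak n$. Put $\Lambda=g(\zeta-\nu)g^{-1}$. By (15),
$$\Phi\Lambda\Phi^{-1}=\Omega(V)+\kappa,\qquad\kappa=(\dot k-Vk)k^{-1},$$
where $\kappa$ is skew. Therefore $\Lambda$ is a Killing element.

In $C^{-1}\Lambda C=D^{n-1}(\zeta-\nu)D^{1-n}$, only the $21$-entry can have a pole at $s=0$. If it had one, the leading coefficient of $\Lambda$ would be a multiple of $C(0)E_{21}C(0)^{-1}$. This matrix annihilates $C(0)e_2$, so the direction would be exceptional. Hence $\Lambda$ has no pole. Then $\kappa=\mu E$, and $V\in\mathcal V$ by Proposition 6.

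*Injectivity.* If $V=0$, then $\mu=0$ and $\Lambda=0$. Hence $\zeta=\nu\in\mathfrak m\cap\mathfrak n=\{0\}$.

*Surjectivity.* Let $V\in\mathcal V$. By Proposition 6, $\Lambda=\Phi^{-1}(\Omega(V)+\mu E)\Phi$ is a constant traceless matrix over $\mathbb O$. Therefore $g^{-1}\Lambda g=\zeta-\nu$ for some $\zeta\in\mathfrak m$ and $\nu\in\mathfrak n$. The matrix $\Phi'(\zeta-\nu)\Phi'^{-1}-\Omega'(V)$ is skew. By (15), so is
$$(\dot\Phi'-V\Phi'-\Phi'\nu)\Phi'^{-1}.$$
This matrix also lies in the Lie algebra of $B$, so it is zero. Thus $\zeta$ is idle, with the field $V$. ∎

**Remark 3.** For a member with singular points, one applies Proposition 7 on a disc of regular points. If the seed is analytic, then $\delta$ and the exceptional directions do not depend on the disc, and every non-exceptional member is regular on a dense open set. Indeed, otherwise the member is a vacuum, and $\Phi'$ is a diagonal matrix times a constant $b\in B$. Then $gb^{-1}Hbg^{-1}$ is a Killing element of determinant $-1$ that preserves the module
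$$gL_1=\mathbb O\,Ce_2+s^n\mathbb O^2 . \tag{16}$$
Its leading coefficient preserves the reduction of (16) modulo $s$, which is the direction of $g$.

The module (16) also controls coincidences between members.

**Proposition 8.** *Let $\delta<2$. Let $g,\tilde g$ be of the form (11), in generations $n,\tilde n$, with non-exceptional directions. If they give the same parametric solution on $\Sigma$, then $n=\tilde n$ and $\tilde g\in\pm gN$.*

*Proof.* After changing $g$ within $gN$, we have $\Phi\cdot g=\Phi\cdot\tilde g$. Put $\gamma=\tilde gg^{-1}$. Then $R=\Phi\gamma\Phi^{-1}$ takes values in $K$, so the traceless part of $\gamma$ is a Killing element. Write $\gamma=s^j(\gamma_0+O(s))$ with $\gamma_0\neq0$.

If $\gamma_0$ is singular, then $\gamma$ is not scalar and $\gamma_0$ commutes with $\Lambda_0$. The kernel and the image of $\gamma_0$ are then exceptional. In all cases, therefore, $\gamma_0$ does not annihilate the direction of $g$.

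Both $gL_1$ and $\tilde gL_1=\gamma gL_1$ lie in $\mathbb O^2$ but not in $s\mathbb O^2$. It follows that $j=0$ and that $\gamma_0$ maps the direction of $g$ onto that of $\tilde g$. The latter is not exceptional, so $\gamma_0$ is invertible.

Thus $\gamma\in G_0$, and $R$ takes values in $\mathrm O(2)$. From $dR=[\Omega,R]$ we see that $R$ commutes with $P_1$ and $P_2$. If $R\neq\pm1$, it is a reflection, and $P_1=\pm P_2$ everywhere. This would give $\delta=2$. Hence $\gamma=\pm1$. Finally, $n$ is the codimension of (16) in $\mathbb O^2$. ∎

## 6 The number of quadratures

In this section the seed $z(x,y)$ is analytic. Let $\mathbb F$ be a field of complex-valued meromorphic functions on $\Sigma$ that is closed under $\partial_x,\partial_y$ and contains $\mathbb C$, $x$, $y$, $z$ and $\ln z$. We regard its elements as known functions. Let $\mathbb F_n$ be the field generated over $\mathbb F$ by the functions $x',y',z'$ of all members of the first $n$ generations.

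A *quadrature* adjoins a potential of a closed 1-form whose coefficients lie in the field already constructed. Let $q(n)$ be the least number of quadratures that lead from $\mathbb F$ to a field containing $\mathbb F_n$, algebraic extensions being allowed freely. Then $q(n)$ is at least the transcendence degree of $\mathbb F_n$ over $\mathbb F$.

**Proposition 9.** *The field $\mathbb F_n$ is generated over $\mathbb F$ by the entries of $W_1,\dots,W_n$.*

*Proof.* The entries of the determinants in (12) are $z^{-1/2}$ times polynomials in $x$, $z$ and the entries of $W_1,\dots,W_n$. The square roots cancel in (12). This gives one inclusion.

For the other, regard (12) as a formula for an arbitrary $\Phi\in B$. Multiplying $\Phi$ on the right by $\exp(s^nT)$, with $T$ traceless, adds $T$ to $W_n$ and leaves the lower coefficients unchanged. We have $\exp(s^nT)\,CD^{n-1}=CD^{n-1}b$, where $b\in B$ and
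$$\pi(b)=\big(0,\ (C(0)^{-1}TC(0))_{12},\ 1\big).$$
Therefore $y_n-(C(0)^{-1}W_nC(0))_{12}$ is a rational function of $x,z,W_1,\dots,W_{n-1}$. Three different directions now recover the traceless part of $W_n$. The trace is fixed by $\det W=1$. Induction on $n$ completes the proof. ∎

The matrix $\tilde W=(1-syE_{12})W$ takes values in $N$. By (8), it satisfies a linear system with coefficients in $\mathbb F$. Truncating modulo $s^{n+1}$, we see that $\mathbb F_n/\mathbb F$ is a Picard–Vessiot extension. Let $N_n$ be the complexification of $N$ modulo $s^{n+1}$, a unipotent group of dimension $3n-1$. We use the following standard facts [16, Chapter 1 and Appendix D].

* The Galois group acts by $\tilde W\mapsto\tilde W\nu$ and is thereby an algebraic subgroup of $N_n$. Its dimension is the transcendence degree of $\mathbb F_n/\mathbb F$.
* Every intermediate differential field is the fixed field of the automorphisms that fix it.
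* Every automorphism of $\mathbb F_n/\mathbb F$ extends to $\mathbb F_{n+1}$, and hence to $\mathbb F_\infty=\bigcup_n\mathbb F_n$.

**Proposition 10.**

1. *For every seed, $q(n)\le3n-1$.*
2. *Equality holds for all $n$ if and only if no nontrivial linear combination of $\chi,\eta,\xi,\theta$ with constant coefficients lies in $\mathbb F$. In that case $\mathbb F_n/\mathbb F$ has transcendence degree $3n-1$.*
3. *For a seed of finite type, $q(n)$ is bounded. If $0\neq a\partial_\alpha+b\partial_\beta\in\mathcal V$, then all generations are rational over $\mathbb F$ in the three potentials*
$$a\alpha,\qquad b\beta,\qquad\int\cos\phi\,(b\,d\alpha-a\,d\beta). \tag{17}$$

*Proof.* 1. By (8), $dW_j$ is expressed through $W_1,\dots,W_{j-1}$. The condition $\det W=1$ leaves three entries of each $W_j$ to be integrated, and $(W_1)_{12}=y$ is known.

2. The algebra $\mathfrak n$ has the topological basis $s^jH$, $s^jE_{21}$ ($j\ge1$) and $s^jE_{12}$ ($j\ge2$). The relations
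$$[sH,s^jE_{21}]=-2s^{j+1}E_{21},\qquad[sH,s^jE_{12}]=2s^{j+1}E_{12},\qquad[s^jE_{12},sE_{21}]=s^{j+1}H$$
show that all basis elements other than $sH$, $sE_{21}$, $s^2E_{12}$, $s^2H$ are commutators. By (8),
$$d\tilde W\,\tilde W^{-1}=s(\Gamma-dy\,E_{12})+s^2\big({*\Gamma}-y[E_{12},\Gamma]\big)+O(s^3).$$
Using (2), we find its components along these four elements:
$$\begin{gathered}
\Gamma_{11}=\tfrac12\,d(xy-\chi),\qquad\Gamma_{21}=d\eta,\qquad z\,dx+2y\,\Gamma_{11}=d(\xi+xy^2),\\
*\Gamma_{11}-y\,d\eta=d\big(\tfrac14x^2y^2-\tfrac12\ln z-\theta\big).
\end{gathered} \tag{18}$$

Suppose that the Galois group is a proper subgroup of $N_n$ for some $n$. Since $N_n$ is unipotent, the subgroup lies in the kernel of a nonzero algebraic homomorphism $\ell\colon N_n\to\mathbb C$. The function $\ell(\tilde W)$ is then invariant, so it belongs to $\mathbb F$. Its differential is $\ell_*(d\tilde W\,\tilde W^{-1})$. Because $\ell_*$ vanishes on commutators, this is a nontrivial constant combination of the forms (18). Hence a nontrivial combination of $\chi,\eta,\xi,\theta$ lies in $\mathbb F$.

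If there is no such combination, the transcendence degree is therefore $3n-1$, and $q(n)=3n-1$.

Conversely, the potentials of (18) are, up to constants, four of the five coordinates of $\ln\tilde W$ modulo $s^3$. The fifth requires one more quadrature. A linear relation modulo $\mathbb F$ thus gives $q(2)\le4$.

3. Let $\Lambda\neq0$ be a Killing element. An automorphism of $\mathbb F_\infty/\mathbb F$ acts by $W\mapsto W\nu$, with $\nu$ in the complexification of $N$. It acts coefficientwise on $W\Lambda W^{-1}=\Phi_0^{-1}Z\Phi_0$, so $\nu\Lambda\nu^{-1}$ is again a Killing element. By Proposition 5 it is a multiple of $\Lambda$. The factor is $\pm1$ because $\operatorname{tr}\Lambda^2\ne0$, and it is $1$ because $\nu(0)=1$.

Consequently the coefficients of $W\Lambda W^{-1}$ lie in $\mathbb F$. Moreover, $\nu=\exp(f\Lambda)$ for a scalar series $f$ with $f\Lambda=O(s)$.

Consider the series $\Xi=\operatorname{tr}(\Lambda W^{-1}\partial_sW)$. Its differential
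$$d\Xi=\operatorname{tr}(Z\,\partial_s\Omega)$$
has coefficients in $\mathbb F$. It becomes a polynomial in $s$ after multiplication by $s^m(1-s^2)^{m+2}$. Hence finitely many quadratures give a field $\mathbb E\subset\mathbb F_\infty$ that contains all coefficients of $\Xi$.

The automorphism given by $\nu=\exp(f\Lambda)$ adds to $\Xi$ the series
$$\operatorname{tr}(\Lambda\nu^{-1}\partial_s\nu)=\operatorname{tr}\big(\Lambda\,\partial_s(f\Lambda)\big).$$
If it fixes $\mathbb E$, then $\partial_s\operatorname{tr}\big((f\Lambda)^2\big)=0$. Since $f\Lambda=O(s)$, this gives $f^2\operatorname{tr}\Lambda^2=0$, so $f=0$. By the Galois correspondence, $\mathbb F_\infty=\mathbb E$.

Finally, for $Z=\Omega(V)+\mu E$ as in Proposition 6,
$$d\Xi=\frac{\partial_s\lambda}{2}\Big(\lambda\,a\,d\alpha-\lambda^{-3}\,b\,d\beta+\lambda^{-1}\cos\phi\,(b\,d\alpha-a\,d\beta)\Big).$$
Hence $\mathbb E$ is generated by (17). ∎

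**Remark 4.** Call a seed *generic* if $x$, $y$, $\ln z$ and all $\partial_x^jz$, $\partial_x^jz_y$, $j\ge0$, are algebraically independent. Such seeds exist. By the Cauchy–Kovalevskaya theorem, the values of these functions at one point can be made algebraically independent over $\mathbb Q$. A relation over $\mathbb C[y]$ between monomials in the other functions would make their $x$-Wronskian vanish, which is a nontrivial relation over $\mathbb Q$.

For a generic seed and the smallest admissible $\mathbb F$, the criterion in part 2 holds. Indeed, if $f=c_1\chi+c_2\eta+c_3\xi+c_4\theta$ lies in $\mathbb F$, then $f_x$ involves only $x,y,z,z_y$. So $f$ involves none of the $\partial_x^jz_y$, and $f_x$ cannot involve $z_y$. By (2), this forces $c_1+c_2x-c_3y+c_4xy=0$.

Part 2 is thus an algebraic counterpart of the independence theorem of [12] that applies to individual solutions. We do not determine the growth of $q(n)$ for seeds that fail the criterion and are not of finite type.

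## 7 Examples

**Example 1.** The vacuum $x=y=0$, $z=e^{2(\alpha+\beta)}$ has the frame $\Phi=\operatorname{diag}(e^{-\vartheta/2},e^{\vartheta/2})$, where
$$\vartheta=\lambda\alpha+\lambda^{-1}\beta=\rho+2ts+2\rho s^2+2ts^3+\cdots,\qquad\rho=\alpha+\beta,\quad t=\alpha-\beta .$$
For $C=(1-E)/\sqrt2$ we get
$$\sum_{i,j}M_{ij}s^i\tilde s^j=\frac{\cosh\frac12\big(\vartheta(s)+\vartheta(\tilde s)\big)}{1-s\tilde s},\qquad
\sum_j(u_0\cdot v_j)s^j=-\sinh\tfrac12\big(\rho+\vartheta(s)\big).$$
The first determinants are
$$\begin{gathered}
\tau_1=\cosh\rho,\qquad\tau_2=\cosh^2\rho+t^2,\\
\sigma_1=-\sinh\rho,\qquad\sigma_2=-t,\qquad\sigma_3=t^2\sinh\rho-\rho\cosh\rho .
\end{gathered}$$
For $n=1$, formula (12) gives $(-\tanh\rho,\,-t,\,\cosh^2\rho)$. Its dual is the von Lilienthal solution $z=1-y^2$. For $n=2$ it gives
$$x_2=\frac{-t}{\cosh^2\rho+t^2},\qquad y_2=t^2\tanh\rho-\rho,\qquad z_2=\frac{(\cosh^2\rho+t^2)^2}{\cosh^2\rho}.$$
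This is the transform of the von Lilienthal solution that was obtained by integration in [10, Section 8]. All further members follow from (12) without integration. Adding a polynomial in $s$ to $\vartheta$ introduces the parameters.

**Example 2.** For the seed $z=1/(1-x^2)$ one has $\cos\phi=1$, so $\delta=2$. Its first generation has two essential parameters; it is the family $1/z=-x^2+kx+l$. For the dual seed $z=1-y^2$ one has $\cos\phi=2\tanh^2\rho-1$, so $\delta=1$. This explains why, in [10], only one of the two transformations leads out of the von Lilienthal class.

**Example 3.** A Lipschitz solution is invariant under a one-parameter group of translations and scalings [11]. The group preserves $d\alpha$, $d\beta$ and $\phi$, so its generator is a nonzero element of $\mathcal V$. If $\phi$ is not constant, the $n$th generation has exactly $n+2$ essential parameters at its non-exceptional regular members. By Proposition 10, the three quadratures (17) give every member of every generation.
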